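\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{proper}{Property}

\begin{document}

\title{On hypergraphs with large edges and small circumference: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kostochka and Luo proved that for $r>k\geq 4$, an $r$-uniform hypergraph on $n$ vertices whose Berge cycles are all shorter than $k$ has no more than $\frac{(k-1)(n-1)}{r}$ edges. We give a short proof of their theorem in its full form, which allows larger and repeated edges and characterizes equality. The proof shortens that of Gy\H{o}ri, Lemons, Salia and Zamora by replacing a recursive construction and its case analysis with one extremal choice and one inequality. By a separate argument, we also give a short proof of the stronger bound of Kostochka and Luo for $2$-connected bipartite graphs.
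\end{abstract}

\section{Introduction}

The {\em circumference} $c(G)$ of a graph $G$ is the maximum length of a cycle in $G$. The classical bound on the size of a graph with given circumference is the following.

\begin{thm}[Erd\H{o}s and Gallai~\cite{EG}]\label{EG}
If $n\geq k\geq 3$, then every $n$-vertex graph $G$ with $c(G)<k$ has at most $\frac12(k-1)(n-1)$ edges.
\end{thm}

A {\em Berge path} of length $\ell$ in a multi-hypergraph is a sequence $v_0,e_1,v_1,\ldots,e_\ell,v_\ell$ of distinct vertices and distinct edges with $v_{i-1},v_i\in e_i$ for all $i$. Copies of a repeated edge count as distinct. A {\em Berge cycle} is defined in the same way, with $v_\ell=v_0$.

Gy\H{o}ri, Katona and Lemons~\cite{GKL} began the study of Erd\H{o}s--Gallai problems for Berge paths in $r$-uniform hypergraphs ({\em $r$-graphs}). Analogs of Theorem~\ref{EG} for Berge cycles were found by F\"uredi, Kostochka and Luo~\cite{FKL} for $k\geq r+3$ and by Ergemlidze et al.~\cite{EGMSTZ} for $k\in\{r+1,r+2\}$. For $k<r$ the answer has a different form.

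\begin{thm}[Kostochka and Luo~\cite{KL}]\label{KL}
If $r>k\geq 4$, then an $n$-vertex $r$-graph whose Berge cycles are all shorter than $k$ has at most $\frac{(k-1)(n-1)}{r}$ edges.
\end{thm}

The proof in~\cite{KL} goes through a long structural analysis of $2$-connected bipartite graphs. A much simpler proof for uniform hypergraphs was found by Gy\H{o}ri, Lemons, Salia and Zamora~\cite{GLSZ}, who also obtained exact bounds for all $n$ and settled the case $k=r$. For $k<r$, their proof rests on the following statement.

\begin{thm}[Gy\H{o}ri, Lemons, Salia and Zamora~\cite{GLSZ}]\label{GLSZ}
Let $n>r>k\geq 3$, and let $\mathcal H$ be an $n$-vertex $r$-graph whose Berge cycles are all shorter than $k$. Then some $r$ vertices together meet at most $k-1$ edges, or some $r-1$ vertices together meet at most one edge.
\end{thm}

They build the required set recursively along a longest path. When the recursion yields only $r-1$ vertices, several cases follow, and one of them needs a second recursion. The same method was recently adapted to Berge paths by Cheng, Gerbner, Hama Karim, Miao and Zhou~\cite{CGHMZ}.

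Our aim is a simpler proof of the full theorem of Kostochka and Luo. We keep the plan of~\cite{GLSZ}: rotate a longest path in the manner of P\'osa~\cite{Posa}, find a set of vertices meeting few edges, and delete it. The new step is to consider all the rotated paths at once and choose an extremal one. A single inequality then replaces both recursions and the cases, and uniformity is not needed. The stronger bound of~\cite{KL} for $2$-connected graphs is not treated in~\cite{GLSZ}, and we give a short proof of it too.

\section{Notation and results}

\subsection{Hypergraph notation}

We use the terminology of~\cite{KL}. A multi-hypergraph $\mathcal H$ has {\em lower rank at least $r$} if each of its edges has at least $r$ vertices. Its {\em incidence graph} is the bipartite graph with parts $X=E(\mathcal H)$ and $Y=V(\mathcal H)$ that joins each edge to the vertices it contains. Berge cycles of length $\ell$ in $\mathcal H$ correspond to cycles of length $2\ell$ in this graph. We call $\mathcal H$ {\em $2$-connected} if its incidence graph is.

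\begin{definition}\label{tree}
An {\em $(r+1,k-1)$-block} is a multi-hypergraph of lower rank at least $r$ with $r+1$ vertices and $k-1$ edges. An {\em $(r+1,k-1)$-block-tree} is obtained from a single vertex by repeatedly adding an $(r+1,k-1)$-block that has exactly one vertex in common with the part already built.
\end{definition}

\subsection{Results for hypergraphs}

The following is the main result of~\cite{KL}, where it is stated for $k\geq 4$.

\begin{thm}\label{full}
Let $k\geq 3$, $r\geq k+1$ and $n\geq 1$. Suppose that an $n$-vertex multi-hypergraph $\mathcal H$ has lower rank at least $r$, no edge of multiplicity above $k-2$, and no Berge cycle of length at least $k$. Then
\[
e(\mathcal H)\leq \frac{(k-1)(n-1)}{r},
\]
with equality exactly when $\mathcal H$ is an $(r+1,k-1)$-block-tree.
\end{thm}

\begin{rem}
In~\cite{KL}, the blocks of a block-tree are described as its maximal $2$-connected pieces. This agrees with Definition~\ref{tree} whenever every vertex of a block lies in at least two edges of that block, and in particular when $k\geq 4$ and no edge is repeated. With repeated edges one must also allow a block formed by $k-2$ copies of an $r$-set and one other $r$-set. It attains the bound, although it has a vertex of degree $1$.
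\end{rem}

For $2$-connected hypergraphs, a better bound holds.

\begin{thm}[Kostochka and Luo~\cite{KL}]\label{hyper2}
Let $k\geq 4$ and $r\geq k+1$. A $2$-connected $n$-vertex multi-hypergraph with lower rank at least $r$ and no Berge cycle of length at least $k$ has at most $\max\{k-1,\frac{k}{2r-k+2}(n-1)\}$ edges.
\end{thm}

\subsection{Results for bipartite graphs}

We write $G=(X,Y;E)$ for a bipartite graph with parts $X$ and $Y$. For vertex sets $S$ and $A$, let $N(S)$ be the set of vertices with a neighbor in $S$, and let $N_A(S)=N(S)\cap A$. The subpath of a path $P$ from $u$ to $v$ is $P[u,v]$.

Theorem~\ref{full} follows by induction from the next lemma, which extends Theorem~\ref{GLSZ}.

\begin{lem}[Main Lemma]\label{mainlem}
Let $k\geq 3$ and $r\geq k+1$. Let $G=(X,Y;E)$ satisfy $X\neq\emptyset$, $c(G)<2k$, and $d(x)\geq r$ for all $x\in X$. Then there is $S\subseteq Y$ with $|N(S)|\leq k-1$ such that either\\
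(i) \ $|S|\geq r$, or\\
(ii) $|S|=r-1$ and all vertices of $N(S)$ have the same neighborhood.
\end{lem}

The {\em deficiency} of a set $X^*\subseteq X$ is $D(G,X^*)=\sum_{x\in X^*}\max\{0,r-d(x)\}$. Theorem~\ref{hyper2} is a special case of the following statement, which is called the Main Theorem in~\cite{KL}.

\begin{thm}[Kostochka and Luo~\cite{KL}]\label{bip2}
Let $k\geq 4$ and $r\geq k+1$. Let $G=(X,Y;E)$ be $2$-connected, with $|X|\geq k$ and $c(G)<2k$. Then every $X^*\subseteq X$ with $|X^*|\geq k-1$ satisfies
\[
|X^*|\leq \frac{k}{2r-k+2}\bigl(|Y|-1+D(G,X^*)\bigr).
\]
\end{thm}

\section{Proof outline}

The whole proof of Theorem~\ref{full} consists of Section~\ref{structure}, where we prove the Main Lemma, and the induction in Section~\ref{hyper}. It uses no outside results.

Section~\ref{twoconn} proves Theorem~\ref{bip2} and is independent of the proof of Theorem~\ref{full}. Its only outside tool is Menger's theorem. We find one cycle through the vertices close to the two ends of an extremal path. Since this cycle is short, the ends have many neighbors that together see few vertices of $X^*$, and we can discard them. As in~\cite{KL} and in Kopylov's method~\cite{Kopylov}, discarded vertices stay in the graph, so $2$-connectivity is never lost. Crossing neighbors, covering cycles and the joint treatment of the two ends all appear in~\cite{KL}, and the first two go back to Dirac~\cite{Dirac}. We avoid saturation and the classification of crossing formations by counting the neighbors and the second neighbors of an end together.

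One observation is used throughout. In a bipartite graph with $c(G)<2k$,
\begin{equation}\label{end}
\parbox{13.5cm}{\em an end of a path has at most $k-1$ neighbors on the path, and they are among the first $k-1$ vertices of the opposite part, counted from that end.}
\end{equation}
Indeed, for $i\geq 2$ an edge to the $i$th such vertex closes a cycle of length $2i$.

\section{Structure of bipartite graphs without long cycles}\label{structure}

\begin{proof}[Proof of Lemma~\ref{mainlem}]
By~\eqref{end}, a path with an end in $X$ can be extended. So a longest path has the form $y_0x_1y_1\ldots x_py_p$ with $x_i\in X$ and $y_i\in Y$. Fix one, and let $F$ be the set of its first $\min\{p,k-1\}$ vertices in $X$. Call a longest path, read from a specified end, {\em good} if it gives the same set $F$. Let $S$ be the set of first vertices, and $R$ the set of second vertices, of good paths.

Every good path $P=y_0x_1y_1\ldots x_py_p$, with $U=\{y_1,\ldots,y_p\}$, has the following three properties. These are the rotations used in~\cite{GLSZ}.

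\begin{itemize}
\item[(a)] {\em $N(y_0)\subseteq F$, and if $y_0x_{i+1}\in E$, then $y_i\in S$.}

The inclusion follows from the maximality of $P$ and~\eqref{end}. The path $P[y_i,y_0]\,P[x_{i+1},y_p]$ is good.

\item[(b)] {\em If $i\geq 1$ and $x_1y_i\in E$, then $x_i\in R$, and $N(x_i)-U$ is a subset of $S$ of size at least $2$.}

Here $i\leq k-1$ by~\eqref{end}. Applying~\eqref{end} to $P_i=P[x_i,x_1]\,P[y_i,y_p]$ shows that $x_i$ has at least $r-k+1\geq 2$ neighbors $w\notin U$. Each path $wP_i$ is good.

\item[(c)] {\em If $1\leq j<i$, $x_1y_i\in E$, and $x_j$ and $x_i$ have a common neighbor $w\notin U$, then $y_j\in S$.}

The path $P[y_j,x_i]\,w\,P[x_j,x_1]\,P[y_i,y_p]$ is good.
\end{itemize}

By (a), $|N(S)|\leq k-1$, so we may assume that $|S|\leq r-1$. Choose a good path $P$ for which the number $t$ of neighbors of $x_1$ outside $S$ is maximum. Then $t\geq 1$, and every vertex of $R$ has at least $r-t$ neighbors in $S$.

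By (b) with $i=1$, the neighbors of $x_1$ outside $S$ lie in $U$. Let them be $y_{i_1},\ldots,y_{i_t}$. By (b) and (c), the vertices $x_{i_1},\ldots,x_{i_t}$ are in $R$, and the sets $N(x_{i_1})-U,\ldots,N(x_{i_t})-U$ are pairwise disjoint subsets of $S$ of size at least $2$. Counting all neighbors of $x_{i_1}$ in $S$ and two vertices from each of the other sets, we get
\[
r-1\geq |S|\geq (r-t)+2(t-1)=r+t-2.
\]
Hence $t=1$ and $|S|=r-1$. Thus {\em each vertex of $R$ is adjacent to all of $S$ and to exactly one other vertex.}

It remains to derive (ii). Let $P$ be any good path, and let $y_h$ be the last neighbor of $x_1$ on $P$. For $i\geq 1$, (b), (a) and the preceding sentence in italics give
\[
x_1y_i\in E\ \Longrightarrow\ x_i\in R\ \Longrightarrow\ y_0x_i\in E\ \Longrightarrow\ y_{i-1}\in S\ \Longrightarrow\ x_1y_{i-1}\in E.
\]
So $x_1,\ldots,x_h\in R$ and $y_0,\ldots,y_{h-1}\in S$, and therefore $y_h$ is the neighbor of $x_1$ outside $S$. No later $y_i$ is in $S$, since none is adjacent to $x_1$. Now (a) yields
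\[
N(y_0)\subseteq\{x_1,\ldots,x_h\}\subseteq R\subseteq N(y_0).
\]
As $P$ was arbitrary, $N(S)=R$, and $h=|R|$ for every good path. For $i\leq h$, the good path $wP_i$ from (b) has $y_h$ in the same position as $P$ does. Hence $N(x_i)=S\cup\{y_h\}$ for each $x_i\in R$.
\end{proof}

\section{Proof of Theorem~\ref{bip2} for 2-connected graphs}\label{twoconn}

A {\em $V_1,V_2$-path} meets $V_1$ only in its first vertex and $V_2$ only in its last. It may consist of one vertex. We use Menger's theorem in the following augmenting form; see~\cite{BGH} or~\cite[Section 3.3]{Diestel}.

\begin{proper}\label{menger}
If $V_1$ and $V_2$ are sets of at least two vertices in a $2$-connected graph, then there are two disjoint $V_1,V_2$-paths. Given any $V_1,V_2$-path $Q$, they can be chosen so that one of them starts where $Q$ starts and one of them ends where $Q$ ends.
\end{proper}

\subsection{A lemma for induction}

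Attach $\max\{0,r-d(x)\}$ new leaves to each $x\in X^*$, and add them to $Y$. This increases $|Y|$ by $D(G,X^*)$ and creates no cycles, and now all vertices of $X^*$ have degree at least $r$. We work in the enlarged graph, but ignore the leaves whenever we apply Property~\ref{menger}.

Put $\rho=r-k+1\geq 2$. For a nonempty set $A\subseteq X^*$, let $\sigma(A)=|N(A)|-|A|-1$, and call $A$ {\em dense} if
\[
\sigma(A)<\frac{2\rho}{k}|A|.
\]
Since $1+\frac{2\rho}{k}=\frac{2r-k+2}{k}$, it suffices to show that $X^*$ is not dense. Suppose it is, and let $A$ be a smallest dense set with $|A|\geq k-1$.

\begin{lem}\label{delete}
Let $\emptyset\neq S\subseteq N(A)$, $L=N_A(S)$ and $K=A-L$. Suppose that $K\neq\emptyset$ and $|S|-|L|\geq \frac{2\rho}{k}|L|$. Then $|K|\geq 3$, any two vertices of $K$ have at least $k$ common neighbors, and $\sigma(A)\geq \rho+|S|-|L|$.
\end{lem}

\begin{proof}
Since $N(K)\subseteq N(A)-S$, we have $\sigma(A)\geq\sigma(K)+|S|-|L|$. So $K$ is dense, and $|K|\leq k-2$ by the choice of $A$. Then $\sigma(K)\geq r-(k-2)-1=\rho$. This gives the last assertion and, as $K$ is dense, also $|K|>k/2\geq 2$. Finally, $|N(K)|=\sigma(K)+|K|+1<2\rho+k-1=2r-k+1$, so any two neighborhoods of size at least $r$ inside $N(K)$ share at least $k$ vertices.
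\end{proof}

\subsection{An extremal path}

Among the paths with both ends in $A$, let $P=x_1y_1\ldots y_{p-1}x_p$ have the most vertices in $A$ and, subject to this, be longest. Then
\begin{equation}\label{closed}
\mbox{\em $N_A(w)\subseteq V(P)$ for every $w\notin V(P)$ adjacent to $x_1$ or $x_p$.}
\end{equation}

\begin{claim}\label{nocycle}
No cycle contains all of $x_1,\ldots,x_p$. In particular, $p\geq 3$, and $x_1$ and $x_p$ have no common neighbor outside $P$.
\end{claim}

\begin{proof}
Suppose a cycle $C$ does. If some vertex of $A$ is not on $C$, follow a shortest path from it to $C$ and continue around $C$ up to the last vertex of $A$. This path has more vertices in $A$ than $P$. So $A\subseteq V(C)$, and $|A|\geq k-1$ forces $V(C)\cap X=A$ and $|A|=k-1$.

As $|X|\geq k$, there is $x\in X-V(C)$. By Property~\ref{menger} for $N(x)$ and $V(C)$, some path $Q$ through $x$ meets $C$ exactly in its two ends $u$ and $v$. These are not consecutive on $C$, since $c(G)<2k$. Orient $C$, and delete from $C\cup Q$ the edges of $C$ leaving $u$ and $v$. What remains is a path through $A\cup\{x\}$ whose first and last edges are on $C$. After removing any ends that lie in $Y$, we have a path with both ends in $A$ that contradicts the choice of $P$.
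\end{proof}

\begin{claim}\label{nochord}
Neither $x_py_1$ nor $x_1y_{p-1}$ is an edge.
\end{claim}

\begin{proof}
By symmetry, suppose $x_py_1\in E$. Then $C=y_1x_2\ldots x_py_1$ is a cycle, so $p\leq k$. Keeping $y_1$ and all the $x_i$ fixed, we may choose $y_2,\ldots,y_{p-1}$ so that as many of them as possible are adjacent to $x_1$. Let $S=N(x_1)-V(P)$, $L=N_A(S)$ and $\ell=|L|$. By~\eqref{end}, $S\neq\emptyset$, so $x_1\in L$. By~\eqref{closed}, $L-x_1\subseteq V(C)$.

Let $x\in L-x_1$ be adjacent to $w\in S$, and let $y,x'$ be the next two vertices on $C$ in either direction. Then $x_1y\notin E$, since otherwise replacing $xy$ by $xwx_1y$ contradicts Claim~\ref{nocycle}. In particular $y\neq y_1$, and so $x_p\notin L$. Also $x'$ has no neighbor $w'\in S$. Indeed, if $w'\neq w$, then replacing $xyx'$ by $xwx_1w'x'$ contradicts Claim~\ref{nocycle}, and if $w'=w$, then we should have chosen $w$ instead of $y$.

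So at least $2(\ell-1)$ of the vertices $y_2,\ldots,y_{p-1}$ are not adjacent to $x_1$. Hence $\ell\leq k/2$ and $|S|\geq\rho+2(\ell-1)$, which gives
\[
|S|-\ell\geq\rho+\ell-2\geq\frac{2\rho}{k}\,\ell .
\]
The last inequality follows from $\rho\geq 2$ and $k\geq 4$ when $\ell=1$, and from $\ell\leq k/2$ when $\ell\geq 2$. Thus Lemma~\ref{delete} applies to the set $K=A-L$, which contains $x_p$.

By that lemma and~\eqref{end}, each vertex of $K-x_p$ shares with $x_p$ a neighbor $w\notin V(P)$. By~\eqref{closed}, this vertex is some $x_i$. Moreover $x_1y_i\notin E$, since otherwise the cycle $P[x_1,x_i]\,w\,P[x_p,y_i]\,x_1$ contradicts Claim~\ref{nocycle}. Therefore $|A|\leq p\leq k$, and since $|K|\geq 3$, the vertex $x_1$ has at most $k-3$ neighbors on $P$. So $|N(A)|\geq |N(K)|+|S|\geq 2r-k+3$. Then $\sigma(A)\geq 2\rho$, and $A$ is not dense, a contradiction.
\end{proof}

\subsection{A cycle through both ends}

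Let $W$ be the set of neighbors of $x_1$ outside $P$, together with $y_1$ if one of these neighbors is adjacent to $x_2$. In that case such a neighbor can serve as a {\em substitute} for $y_1$ on $P$. So~\eqref{closed} gives $N_A(W)\subseteq V(P)$ in either case. Put
\[
M=\bigl(N(x_1)-W\bigr)\cup\bigl(N(W)\cap V(P)\bigr).
\]
Then $x_1\in M\subseteq V(P)$, and {\em exactly one of $y_1$ and $x_2$ is in $M$.}

Each $v\in M-\{x_1,y_1\}$ is joined to $x_1$ by a {\em link}, that is, an edge $x_1v$ or a path $x_1wv$ with $w\in W$. If a construction below uses $y_1$ both as a member of $W$ and in the subpath $x_1y_1x_2$, we put the substitute into this subpath. No vertex of $P$ is lost in doing so.

Define $W'$, $M'$ and links symmetrically at $x_p$. By Claims~\ref{nocycle} and~\ref{nochord}, no vertex of $W$ is adjacent to $x_p$, and no vertex of $W'$ is adjacent to $x_1$. Hence $W\cap W'=\emptyset$. With Claim~\ref{nochord}, this also gives $x_1,y_1\notin M'$ and $x_p,y_{p-1}\notin M$.

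\begin{claim}\label{cover}
Some cycle $C$ contains $M\cup M'$ and has at least $|M|+|M'|$ vertices.
\end{claim}

\begin{proof}
Call the vertices of $M\cup M'$ {\em marked}, and let $q=|M\cap M'|$. We need a cycle through all marked vertices and at least $q$ unmarked ones.

\medskip
{\bf Case 1:} Some $u\in M'$ strictly precedes some $v\in M$ on $P$. For any such pair, the paths $P[x_1,u]$ and $P[v,x_p]$, with the links from $x_p$ to $u$ and from $x_1$ to $v$, form a cycle $C(u,v)$. It contains all vertices of $P$ except those strictly between $u$ and $v$. By Claim~\ref{nocycle}, $u$ and $v$ are not consecutive. Passing to a closest such pair in $P[u,v]$, we see that
\begin{equation}\label{gap}
\mbox{\em between a vertex of $M'$ and a later vertex of $M$ there is an unmarked vertex.}
\end{equation}
Let $C=C(u,v)$ for a closest pair. Then $C$ contains all marked vertices, so we may assume $q\geq 1$.

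Deleting $M\cap M'$ cuts $P$ into $q+1$ segments, and $C$ contains all but one of them. It suffices to find an unmarked vertex in each segment. For the inner segments, use~\eqref{gap}. The first segment contains whichever of $y_1$ and $x_2$ is not in $M$. That vertex is either unmarked or in $M'$, and in the latter case~\eqref{gap} applies again. The last segment is symmetric.

\medskip
{\bf Case 2:} The last vertex $b$ of $M$ precedes or equals the first vertex $b'$ of $M'$. Let $V_1=V(P[x_1,b])\cup W$ and $V_2=V(P[b',x_p])\cup W'$. Then $V_1\cap V_2\subseteq\{b\}$, and $P[b,b']$ is a $V_1,V_2$-path. By Property~\ref{menger}, there are two disjoint $V_1,V_2$-paths whose ends are $b,d$ in $V_1$ and $b',d'$ in $V_2$.

There is a $d,b$-path $Q$ in $G[V_1]$ containing $M$. If $d=x_1$, take $P[x_1,b]$. If $d\in W$, take $d\,P[x_1,b]$. Otherwise, let $v$ be the first vertex of $M$ after $d$, and join $P[d,x_1]$ to $P[v,b]$ by a link. Define $Q'$ in $G[V_2]$ symmetrically. Together with the two disjoint paths, $Q$ and $Q'$ form a cycle $C$ through all marked vertices.

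If $b\neq b'$, then $q=0$ and we are done. Let $b=b'$, so that $q=1$ and $b\notin\{x_1,y_1\}$. If $d\neq y_1$, then $Q$ contains both $y_1$ and $x_2$. One of them is not in $M$, so it precedes $b'$ and is unmarked. The same argument works if $d'\neq y_{p-1}$. Finally, if $d=y_1$ and $d'=y_{p-1}$, then the $V_1,V_2$-path from $d$ to $d'$ has both ends in $Y$. So it has an internal vertex, and this vertex is unmarked.
\end{proof}

\subsection{Completing the proof}

Let $S=W\cup W'$ and $L=N_A(S)$. Then $L\subseteq (M\cup M')\cap X\subseteq V(C)$, so $|L|\leq k-1$. Since $|W|+|M\cap Y|=d(x_1)\geq r$, and similarly at $x_p$, Claim~\ref{cover} yields
\[
|S|-|L|\geq 2r-|M|-|M'|\geq 2r-(2k-2)=2\rho .
\]
By~\eqref{end} and Claims~\ref{nocycle} and~\ref{nochord}, the common neighbors of $x_1$ and $x_p$ are among $y_2,\ldots,y_{k-1}$. Thus $|N(A)|\geq 2r-k+2$. If $|A|=k-1$, this gives $\sigma(A)\geq 2\rho$, which is impossible for a dense set of that size. So $|A|\geq k$, and $K=A-L$ is nonempty. By Lemma~\ref{delete}, $\sigma(A)\geq 3\rho$. Since $A$ is dense, $|A|>3k/2$.

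Now take two disjoint $K,V(C)$-paths, and join them along an arc of $C$ containing at least half of $L$. This gives a path with distinct ends in $K$. By Lemma~\ref{delete} and~\eqref{end}, an end in $K$ of any path shares a neighbor outside the path with every other vertex of $K$. So we can append the missing vertices of $K$ one at a time, and then close the path into a cycle. Hence $|K|+|L|/2\leq k-1$, and
\[
|A|=|K|+|L|\leq k-1+\frac{|L|}{2}\leq\frac{3(k-1)}{2},
\]
a contradiction. This proves Theorem~\ref{bip2}. \qed

\section{Proofs for hypergraphs: Theorems~\ref{full} and~\ref{hyper2}}\label{hyper}

The induction and the treatment of equality follow~\cite{GLSZ}.

\begin{lem}\label{paths}
Let $r\geq k+1\geq 4$. In an $(r+1,k-1)$-block-tree with all multiplicities at most $k-2$, any two distinct vertices $u$ and $v$ are joined by a Berge path of length at least $k-1$.
\end{lem}

\begin{proof}
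Paths in successive blocks can be concatenated, so it suffices to consider one block. Each of its edges misses at most one vertex, and no vertex is missed by all edges, since they are not all equal. So we can list the edges as $e_1,\ldots,e_{k-1}$ with $u\in e_1$ and $v\in e_{k-1}$. Each of the $k-2$ sets $e_i\cap e_{i+1}$ has at least $r-3\geq k-2$ vertices other than $u$ and $v$. Choosing distinct representatives greedily gives the path.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{full}]
A block-tree with $s$ blocks has $rs+1$ vertices and $(k-1)s$ edges, so it attains the bound. For the rest we use induction on $n$. If $\mathcal H$ has no edges, then the bound holds, with equality only for $n=1$. If $n=r$, then $e(\mathcal H)\leq k-2<\frac{k-1}{r}(r-1)$. So assume that $\mathcal H$ has an edge and $n>r$.

Apply Lemma~\ref{mainlem} to the incidence graph. In case (i) we get a set $S$ of exactly $r$ vertices meeting at most $k-1$ edges. In case (ii) we get a set $S$ of $r-1$ vertices meeting only copies of one edge, and hence at most $k-2<\frac{k-1}{r}|S|$ edges. Let $\mathcal H'$ be obtained by deleting $S$ and the edges that meet it. By induction,
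\[
e(\mathcal H)\leq e(\mathcal H')+\frac{k-1}{r}|S|\leq\frac{k-1}{r}(n-|S|-1)+\frac{k-1}{r}|S|=\frac{(k-1)(n-1)}{r}.
\]

Suppose equality holds. Then $|S|=r$, exactly $k-1$ edges meet $S$, and $\mathcal H'$ is a block-tree. None of these edges has two vertices in $\mathcal H'$, since by Lemma~\ref{paths} it would close a Berge cycle of length at least $k$. So each of them contains at least $r-1$ vertices of $S$, and any two of them meet in $S$. If two of them contained different vertices of $\mathcal H'$, then Lemma~\ref{paths} would again give a Berge cycle that is too long. Hence all $k-1$ edges lie in $S\cup\{v\}$ for one vertex $v$ of $\mathcal H'$. They form a block attached at $v$, and so $\mathcal H$ is a block-tree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hyper2}]
If there are at least $k$ edges, apply Theorem~\ref{bip2} to the incidence graph with $X^*=X$. The deficiency is $0$.
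\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BGH} T. B\"ohme, F. G\"oring and J. Harant, Menger's theorem, {\em J. Graph Theory} 37 (2001), 35--36.

\bibitem{CGHMZ} X. Cheng, D. Gerbner, H. Hama Karim, S. Miao and J. Zhou, The Tur\'an number of Berge paths, arXiv:2602.17946.

\bibitem{Diestel} R. Diestel, {\em Graph Theory}, 5th ed., Springer, 2017.

\bibitem{Dirac} G. A. Dirac, Some theorems on abstract graphs, {\em Proc. London Math. Soc.} (3) 2 (1952), 69--81.

\bibitem{EG} P. Erd\H{o}s and T. Gallai, On maximal paths and circuits of graphs, {\em Acta Math. Acad. Sci. Hungar.} 10 (1959), 337--356.

\bibitem{EGMSTZ} B. Ergemlidze, E. Gy\H{o}ri, A. Methuku, N. Salia, C. Tompkins and O. Zamora, Avoiding long Berge cycles, the missing cases $k=r+1$ and $k=r+2$, arXiv:1808.07687.

\bibitem{FKL} Z. F\"uredi, A. Kostochka and R. Luo, Avoiding long Berge cycles, arXiv:1805.04195.

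\bibitem{GKL} E. Gy\H{o}ri, G. Y. Katona and N. Lemons, Hypergraph extensions of the Erd\H{o}s--Gallai theorem, {\em European J. Combin.} 58 (2016), 238--246.

\bibitem{GLSZ} E. Gy\H{o}ri, N. Lemons, N. Salia and O. Zamora, The structure of hypergraphs without long Berge cycles, {\em J. Combin. Theory Ser. B} 148 (2021), 239--250; arXiv:1812.10737.

\bibitem{Kopylov} G. N. Kopylov, Maximal paths and cycles in a graph, {\em Dokl. Akad. Nauk SSSR} 234 (1977), 19--21.

\bibitem{KL} A. Kostochka and R. Luo, On $r$-uniform hypergraphs with circumference less than $r$, arXiv:1807.04683.

\bibitem{Posa} L. P\'osa, Hamiltonian circuits in random graphs, {\em Discrete Math.} 14 (1976), 359--364.

\end{thebibliography}

\end{document}
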